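\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{weakfactor}{Failure of Weak Factorization}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Riesz}{\mathrm{Riesz}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Multiparameter Riesz Commutators and Product BMO]
{Multiparameter Riesz Commutators Do Not Characterize Product BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacey, Petermichl, Pipher and Wick asserted that iterated commutators of
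Riesz transforms on $\R^{d_1}\times\cdots\times\R^{d_t}$ characterize the
product BMO of Chang and Fefferman. Half of this assertion, the upper bound
on the commutators, is given a one page proof without paraproducts. The
other half is shown to be false for every $t\ge2$, in all dimensions and on
every $L^p$. This extends the recent counterexamples for Hilbert
transforms, and includes a short self-contained proof of them.
\end{abstract}

\maketitle

\section{Introduction}

Coifman, Rochberg and Weiss \cite{CRW} proved that a function on $\R^d$ is in
$\BMO$ exactly when its commutators with the Riesz transforms are bounded.
Multiparameter versions were stated for Hilbert transforms by Ferguson and
Lacey \cite{FL} and Lacey and Terwilleger \cite{LT}, and for Riesz transforms
by Lacey, Petermichl, Pipher and Wick \cite{LPPW}. \emph{The main theorem of
\cite{LPPW} cannot be proved at full strength, because it is false.} The case
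of two Hilbert transforms was refuted in December 2026 \cite{LPR,MLZ,DPV2}.
In this paper we show that the theorem fails in every case with more than one
parameter, and we give short proofs of the parts that are true.

Let $\vec d=(d_1,\dots,d_t)\in\N^t$, where $\N=\{1,2,\dots\}$, and write
$\R^{\vec d}=\R^{d_1}\times\cdots\times\R^{d_t}$. Let $R_{s,j}$ be the $j$th
Riesz transform in the variable $x_s\in\R^{d_s}$, and let $M_b$ be
multiplication by $b$. As in \cite{LPPW}, symbols $b$ are Schwartz functions.
For $\vec\jmath=(j_1,\dots,j_t)$ with $1\le j_s\le d_s$, put
\begin{gather*}
C_{\vec\jmath}(b,f)=[\cdots[[M_b,R_{1,j_1}],R_{2,j_2}],\cdots,R_{t,j_t}]f,\\
\norm b_{\Riesz,p}=\max_{\vec\jmath}\norm{C_{\vec\jmath}(b,\cdot)}_{p\to p}.
\end{gather*}
The assertion of \cite{LPPW} is that $\norm b_{\Riesz,p}\simeq\norm b_{\BMO}$,
where $\BMO$ is the Chang--Fefferman space. The correct statement is the
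following. Implied constants depend only on $\vec d$ and $p$.

\begin{maintheorem}
Let $\vec d\in\N^t$ and $1<p<\infty$.
\begin{enumerate}
\item For every $t$, we have $\norm b_{\Riesz,p}\lesssim\norm b_{\BMO}$.
\item If $t=1$, then also $\norm b_{\BMO}\lesssim\norm b_{\Riesz,p}$.
\item If $t\ge2$, there are Schwartz functions $b_n$ with
$\norm{b_n}_{\BMO}=1$ and $\norm{b_n}_{\Riesz,p}\to0$.
\end{enumerate}
\end{maintheorem}

There is a dual formulation. The Riesz transforms are antisymmetric, so
\begin{equation}\label{e.dual}
\begin{gathered}
\int C_{\vec\jmath}(b,f)\,g\,dx=\int b\,\Pi_{\vec\jmath}(f,g)\,dx,\\
\Pi_{\vec\jmath}(f,g)=\sum_{J\subset\{1,\dots,t\}}
\Bigl(\prod_{s\in J}R_{s,j_s}f\Bigr)\Bigl(\prod_{s\notin J}R_{s,j_s}g\Bigr).
\end{gathered}
\end{equation}
Let $L^p\widehat\odot L^{p'}$ consist of the sums
$\sum_k\Pi_{\vec\jmath_k}(f_k,g_k)$ for which
$\sum_k\norm{f_k}_p\norm{g_k}_{p'}$ is finite, normed by the infimum of this
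quantity.

\begin{weakfactor}
For $t\ge2$ and $1<p<\infty$, the space $L^p\widehat\odot L^{p'}$ is a proper
subspace of the product Hardy space $H^1(\R^{\vec d})$.
\end{weakfactor}

Part (1) was proved in \cite{LPPW} by expanding the commutator into shifted
multiparameter paraproducts. The later proofs \cite{LPPW2,DO} use dyadic
shifts and dyadic paraproducts. We use neither. One algebraic identity gives a
pointwise bound on the maximal function of $\Pi_{\vec\jmath}(f,g)$, and the
number of parameters plays no role. Estimating such a maximal function is the
approach of Coifman, Lions, Meyer and Semmes \cite{CLMS} to the one parameter
div-curl lemma. Harmonic extensions were applied to commutators by Lenzmann
and Schikorra \cite{LS}, and in the flag setting by Duong, Li, Ou, Pipher and
Wick \cite{DLOPW}; both papers work with square functions. Part (2) is from
\cite{CRW}, and we include Janson's proof \cite{J}.

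Part (3) has a recent history. Holmes, Treil and Volberg \cite[\S10]{HTV}
showed that an inequality used in \cite{FL} is false. Their example, and the
work of Abakumov, Domelevo, Petermichl and Poltoratski \cite{ADPP}, brought
out the role of diagonal strips. The first counterexample to the theorem of
\cite{FL} was announced by Limani, Perfekt and Rydhe \cite{LPR}. Others are
due to Ma, Lu and Zu \cite{MLZ} and to Domelevo, Petermichl and Volberg
\cite{DPV1,DPV2}. All of them combine strips with scales that are ordered
oppositely in the two variables, in the tradition of Carleson's example
\cite{C}.

Our polynomials are of the same kind, and we make no claim to the idea behind
them. They follow the recursion of \cite[\S2.5]{MLZ}, with $m$ branches and
strips of measure $1/m$, as on the tree of \cite{DPV2}. What is simpler here
is the verification. The spectrum is an antichain, so the Hankel matrix splits
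into a few blocks, and one application of the Cauchy--Schwarz inequality
controls the recursion. This replaces the weighted norms of \cite{MLZ} and the
embedding theorems of \cite{LPR,DPV2}. An exact formula for the $L^4$ norm
replaces their estimates of $L^1$ norms and of unions of strips. We then pass
to Riesz transforms by writing a multiplier of bounded variation as a
superposition of step functions, as in Stechkin's multiplier theorem. We know
of no earlier counterexample in which some $d_s\ge2$.

The classical facts that we quote are collected in \S\ref{s.bmo}. The upper
bound is proved in \S\ref{s.upper}. In \S\ref{s.lower} we prove part (2), and
reduce part (3) to a statement about Hankel matrices, which is proved in
\S\ref{s.stair}.

\section{Chang--Fefferman $\BMO$}\label{s.bmo}

A \emph{rectangle} is a product $R=Q_1\times\cdots\times Q_t$ of cubes
$Q_s\subset\R^{d_s}$. The strong maximal function $\M f(x)$ is the supremum of
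the averages of $\abs f$ over open rectangles containing $x$. It is bounded on
$L^r$ for $r>1$.

Let $\{w_R^\varepsilon\}$ be the tensor product Meyer basis, indexed by dyadic
rectangles $R$ and finitely many signatures $\varepsilon$. Put
$c_R(b)=\sum_\varepsilon\abs{\langle b,w_R^\varepsilon\rangle}^2$, and define
\[
\norm b_{\BMO}^2=\sup_U\frac1{\abs U}\sum_{R\subset U}c_R(b),
\qquad
Sb=\Bigl[\sum_R\frac{c_R(b)}{\abs R}\mathbf 1_R\Bigr]^{1/2},
\]
where $U$ ranges over open sets of finite measure. We use the
Littlewood--Paley inequality $\norm b_4\lesssim\norm{Sb}_4$, and the fact that
for $t=1$ the $\BMO$ norm is equivalent to the usual mean oscillation norm;
see \cite{Mey}.

A \emph{bump} is a function $\varphi(x)=\prod_s\varphi_s(x_s)$, where
$\varphi_s$ is smooth, is supported in $(-1,1)^{d_s}$, and satisfies
$\abs{\varphi_s},\abs{\nabla\varphi_s}\le1$. For $\ell\in(0,\infty)^t$ put
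$\varphi_\ell(x)=\prod_s\ell_s^{-d_s}\varphi_s(x_s/\ell_s)$, and let
\[
h^*(x)=\sup_{\varphi,\ell}\abs{\varphi_\ell*h(x)}.
\]
The next theorem is the standard description of product $H^1$ and its dual,
due to Gundy and Stein \cite{GS} and Chang and Fefferman \cite{CF1}. See also
\cite{Mer,CF3}. The $t$ parameter formulation is the background material
recalled in \cite[\S3]{LPPW}.

\begin{theorem}\label{t.CF}
For integrable $h$ we have $\norm h_{H^1}\lesssim\norm{h^*}_1$. The dual of
$H^1(\R^{\vec d})$ is $\BMO$, with equivalent norms.
\end{theorem}

To show that a $\BMO$ norm is large we need only the following well known form
of the John--Nirenberg inequality; compare \cite{CF2}.

\begin{lemma}\label{l.JN}
We have $\norm b_4^2\lesssim\norm b_2\norm b_{\BMO}$.
\end{lemma}

\begin{proof}
Let $g\ge0$ with $\norm g_2=1$, and let $g_R$ be its average on $R$. The
rectangles with $g_R>\lambda$ lie in the open set $\{\M g>\lambda\}$, which
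has measure $\lesssim\lambda^{-2}$. Hence
\[
\int(Sb)^2g\,dx=\int_0^\infty\sum_{R\,:\,g_R>\lambda}c_R(b)\,d\lambda
\lesssim\int_0^\infty\min\bigl(\norm b_2^2,\lambda^{-2}\norm b_{\BMO}^2\bigr)\,d\lambda .
\]
The last integral is $2\norm b_2\norm b_{\BMO}$. Take the supremum over $g$.
\end{proof}

\section{The Upper Bound}\label{s.upper}

By \eqref{e.dual} and Theorem~\ref{t.CF}, part (1) of the Main Theorem follows
from the next estimate. The same estimate covers all $b\in\BMO$, if
\eqref{e.dual} is taken as the definition of the commutator.

\begin{theorem}\label{t.upper}
For $1<p<\infty$ and Schwartz functions $f,g$,
\[
\norm{\Pi_{\vec\jmath}(f,g)^*}_1\lesssim\norm f_p\norm g_{p'}.
\]
\end{theorem}

\begin{proof}
Write $\xi'=\xi/\abs\xi$. If $\xi$ and $\eta$ denote the frequencies of $f$
and $g$, the bilinear operator $\varphi_\ell*\Pi_{\vec\jmath}(f,g)$ has symbol
\begin{equation}\label{e.symbol}
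(-i)^t\prod_{s=1}^t\widehat{\varphi_s}\bigl(\ell_s(\xi_s+\eta_s)\bigr)
\,(\xi_s'+\eta_s')_{j_s}.
\end{equation}
Consider one factor, and drop the index $s$. With $\zeta=\xi+\eta$ and
$\sigma=\abs\xi+\abs\eta$, we have
\[
\sigma(\xi'+\eta')=(1-\xi'\cdot\eta')\zeta+(\zeta\cdot\xi')\eta'+(\zeta\cdot\eta')\xi',
\]
as one sees by substituting $\zeta=\abs\xi\xi'+\abs\eta\eta'$. That is,
$\sigma(\xi'+\eta')_j=\sum_k\zeta_kA_k$, where
$A_k=\delta_{jk}(1-\xi'\cdot\eta')+\xi_k'\eta_j'+\xi_j'\eta_k'$. Since
$1=e^{-\ell\sigma}+\ell\sigma\int_0^1e^{-u\ell\sigma}du$, the factor equals
\[
\widehat\varphi(\ell\zeta)(\xi'+\eta')_j\,e^{-\ell\sigma}
-i\sum_k\widehat{\partial_k\varphi}(\ell\zeta)\,A_k\int_0^1e^{-u\ell\sigma}\,du .
\]
Here $e^{-y\sigma}=e^{-y\abs\xi}e^{-y\abs\eta}$ is the symbol of the product
of two Poisson integrals.

Insert this expression for every factor of \eqref{e.symbol} and multiply out.
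Let $P_y$, for $y\in(0,\infty)^t$, be the product Poisson integral, and let
$B(x,y)$ be the open rectangle with center $x$ and side lengths $2y_s$. We
find that $\abs{\varphi_\ell*\Pi_{\vec\jmath}(f,g)(x)}$ is dominated by a
bounded number of terms
\begin{equation}\label{e.term}
\int_{(0,1]^t}\frac1{\abs{B(x,\ell)}}\int_{B(x,\ell)}
\abs{P_{u\ell}F(z)\,P_{u\ell}G(z)}\,dz\,d\nu(u).
\end{equation}
In each term $u\ell=(u_1\ell_1,\dots,u_t\ell_t)$; each factor of the product
measure $\nu$ is either Lebesgue measure or the unit mass at $1$; and $F,G$
are obtained from $f,g$ by applying at most one Riesz transform in each
variable. In particular $W=\M F\cdot\M G$ satisfies
$\norm W_1\lesssim\norm f_p\norm g_{p'}$.

Fix $0<r<1$ so close to $1$ that $\kappa_s=d_s(1-r)/r<1$ for all $s$. Write
$V(z)=\abs{P_{u\ell}F(z)P_{u\ell}G(z)}$. The usual bound for Poisson integrals
gives $V(z)\lesssim W$ at every point of $B(z,u\ell)$. For $z\in B(x,\ell)$
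this rectangle is contained in $B(x,2\ell)$, so
\[
V(z)^r\lesssim\frac1{\abs{B(z,u\ell)}}\int_{B(x,2\ell)}W^r
\lesssim\prod_su_s^{-d_s}\cdot\M(W^r)(x).
\]
Write $V=V^{1-r}V^r$. Use the last bound on the first factor, and
$V^r\lesssim W^r$ on the second. The inner average in \eqref{e.term} is then
\[
\lesssim\prod_su_s^{-\kappa_s}\cdot\M(W^r)(x)^{1/r}.
\]
The product is $\nu$-integrable. So \eqref{e.term} is
$\lesssim\M(W^r)(x)^{1/r}$, uniformly in $\varphi$ and $\ell$. As $\M$ is
bounded on $L^{1/r}$, this function has integral $\lesssim\norm W_1$.
\end{proof}

\section{The Lower Bound}\label{s.lower}

\subsection{One Parameter}

We prove part (2), following \cite{J}. Let $k(x)=c\,x_1\abs x^{-d-1}$ be the
kernel of the first Riesz transform $R_1$ on $\R^d$, and let
$e=(1,0,\dots,0)$. On the cube $3e+[-1,1]^d$ the function $1/k$ agrees with a
Schwartz function, so it equals $\int a(\theta)e^{i\theta\cdot x}d\theta$
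there, with $a\in L^1$.

Let $Q$ be a cube of side $\ell$, and let $Q'=Q-3\ell e$. For $x\in Q$ and
$y\in Q'$ we have
$\ell^{-d}=k(x-y)\int a(\theta)e^{i\theta\cdot(x-y)/\ell}d\theta$. Multiply by
$b(x)-b(y)$ and integrate over $y\in Q'$. With
$f_\theta(y)=e^{-i\theta\cdot y/\ell}\mathbf 1_{Q'}(y)$, the result is
\[
b(x)-b_{Q'}=\int a(\theta)e^{i\theta\cdot x/\ell}\,[M_b,R_1]f_\theta(x)\,d\theta,
\qquad x\in Q.
\]
Thus $\norm{b-b_{Q'}}_{L^p(Q)}\le\norm a_1\norm b_{\Riesz,p}\abs Q^{1/p}$,
which proves part (2).

\subsection{Several Parameters}

Call a Fourier multiplier on $\R^d$ \emph{admissible} if its symbol satisfies
$\abs\mu\le1$ and $\abs{\mu(\xi)-\mu(\eta)}\le\abs{\xi'-\eta'}$ for
$\xi,\eta\ne0$. The Riesz transforms are admissible. So is a small multiple of
any smooth multiplier that is homogeneous of degree zero. Hence the following
theorem also rules out an $L^2$ lower bound in terms of smooth cone
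multipliers.

\begin{theorem}\label{t.lower}
Let $t\ge2$. There are Schwartz functions $b$ on $\R^{\vec d}$, of arbitrarily
large $\BMO$ norm, such that
\[
\norm{[\cdots[M_b,T_1],\cdots,T_t]}_{2\to2}\lesssim1
\]
for all admissible multipliers $T_s$ on $\R^{d_s}$.
\end{theorem}

\begin{proof}[Proof of part (3) of the Main Theorem]
For $p=2$, divide these functions by their $\BMO$ norms to get $b_n$. For
$p\ne2$, choose $1<r<\infty$ with $p$ strictly between $2$ and $r$. By part
(1), $\norm{b_n}_{\Riesz,r}\lesssim1$. Since $\norm{b_n}_{\Riesz,2}\to0$, the
Riesz--Thorin theorem gives $\norm{b_n}_{\Riesz,p}\to0$.
\end{proof}

\begin{proof}[Proof of the failure of weak factorization]
By Theorem~\ref{t.upper}, the Banach space $L^p\widehat\odot L^{p'}$ embeds
continuously in $H^1$. If the embedding were onto, the two norms would be
equivalent, by the open mapping theorem. Then \eqref{e.dual} and
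Theorem~\ref{t.CF} would give $\norm b_{\BMO}\lesssim\norm b_{\Riesz,p}$,
contrary to part (3).
\end{proof}

We deduce Theorem~\ref{t.lower} from a statement on the torus $\T^2$, which
carries normalized measure. Let $\N_0=\N\cup\{0\}$. The \emph{Hankel matrix}
of a trigonometric polynomial $\Psi$ is
\[
\Gamma_\Psi=\bigl(\widehat\Psi(\alpha+\beta)\bigr)_{\alpha,\beta\in\N_0^2}.
\]
Its norm on $\ell^2(\N_0^2)$ is the supremum of
$\abs{\langle\Psi,fg\rangle}$ over analytic polynomials $f,g$ with
$\norm f_2=\norm g_2=1$.

\begin{theorem}\label{t.hankel}
There are polynomials $\Psi$ with spectrum in $\N^2$ such that
$\norm\Psi_2=1$, $\norm{\Gamma_\Psi}\le2$, and $\norm\Psi_4$ is arbitrarily
large.
\end{theorem}

Polynomials with these properties, up to normalization, were obtained in
\cite{MLZ}. We give a complete proof in \S\ref{s.stair}.

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Let $e_1,e_2$ be the first coordinate vectors of $\R^{d_1}$ and $\R^{d_2}$,
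regarded also as vectors in $\R^{\vec d}$. Fix
$\chi(x)=\int\rho(\theta)e^{i\theta\cdot x}d\theta$, where $\rho\ge0$ is
smooth, is supported in the unit ball of $\R^{\vec d}$, and has integral one.
With $\Psi$ as in Theorem~\ref{t.hankel} and $0<\delta<1/4$, put
\[
b(x)=\chi(\delta x)\,\Psi(e^{ix\cdot e_1},e^{ix\cdot e_2}).
\]
For $r=2,4$, the Fourier transform of $\abs{\chi(\delta x)}^r$ is supported in
$\abs\xi\le4\delta<1$. Hence
$\norm b_r^r=\delta^{-(d_1+\dots+d_t)}\norm\chi_r^r\norm\Psi_r^r$, and
Lemma~\ref{l.JN} gives
\[
\norm b_{\BMO}\gtrsim\norm b_4^2/\norm b_2\simeq\norm\Psi_4^2,
\]
uniformly in $\delta$.

It remains to bound the commutator for small $\delta$. The function $b$ is an
average of the functions
$e^{i\theta\cdot x}\Psi(e^{ix\cdot e_1},e^{ix\cdot e_2})$ with
$\abs\theta\le\delta$, so it is enough to bound the commutator $C$ that has
one of these as its symbol. Let $\mu_s$ be the symbol of $T_s$. For
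$n\in\Z^2$ write $ne=n_1e_1+n_2e_2$. Then
\[
\widehat{Cf}(\xi+\theta+n'e)
=\omega\sum_{n\in\Z^2}\widehat\Psi(n'-n)
\prod_{s=1}^2\bigl(u_s(n_s)-v_s(n_s')\bigr)\,\widehat f(\xi+ne),
\]
where
\[
u_s(l)=\mu_s(\xi_s+le_s),\qquad v_s(l)=\mu_s(\xi_s+\theta_s+le_s),
\]
and $\omega=\prod_{s\ge3}(\mu_s(\xi_s)-\mu_s(\xi_s+\theta_s))$ has modulus at
most $2^{t-2}$. By Plancherel's theorem it suffices to bound the matrix
\begin{equation}\label{e.matrix}
\Bigl(\widehat\Psi(n'-n)\prod_{s=1}^2\bigl(u_s(n_s)-v_s(n_s')\bigr)\Bigr)_{n,n'\in\Z^2}
\end{equation}
on $\ell^2(\Z^2)$, uniformly for almost every $\xi$ with
$\abs{\xi\cdot e_1},\abs{\xi\cdot e_2}\le1/2$. Its entries vanish unless
$n_s<n_s'$ for $s=1,2$.

Fix $s\in\{1,2\}$ and drop it from the notation. As a point moves along a
line, its direction moves monotonically along half of a great circle, or takes
only two values. Therefore $\sum_l\abs{u(l-1)-u(l)}\le\pi$. For $l\neq0$ we
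have $\abs{\xi+le}\ge1/2$, and so $\abs{u(l)-v(l)}\le4\delta$. Thus, for
integers $n<n'$,
\begin{align*}
u(n)-v(n')={}&\sum_l\bigl(u(l-1)-u(l)\bigr)\mathbf 1_{n<l}\mathbf 1_{n'\ge l}\\
&+\bigl(u(0)-v(0)\bigr)\mathbf 1_{n<0}\mathbf 1_{n'=0}+O(\delta).
\end{align*}
Apart from the error, this is a linear combination of functions
$\mathbf 1_X(n)\mathbf 1_Y(n')$, with $X\subset(-\infty,l)$ and
$Y\subset[l,\infty)$ for some $l$. The moduli of the coefficients sum to at
most $\pi+2$.

Use this for both factors in \eqref{e.matrix}. Each main term is the matrix
$\widehat\Psi(n'-n)$ restricted to a set of $n$ with $n_s<l_s$ and a set of
$n'$ with $n_s'\ge l_s$, for some $l\in\Z^2$. The substitution $\alpha=l-n$,
$\beta=n'-l$ shows that it is a submatrix of $\Gamma_\Psi$. The error terms
have entries $O(\delta\abs{\widehat\Psi(n'-n)})$. So the norm of
\eqref{e.matrix} is at most
\[
(\pi+2)^2\norm{\Gamma_\Psi}+O\Bigl(\delta\sum_\gamma\abs{\widehat\Psi(\gamma)}\Bigr).
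\]
This is bounded by an absolute constant once $\delta$ is small in terms of
$\Psi$.
\end{proof}

\section{The Staircase Construction}\label{s.stair}

Call a polynomial on $\T^2$ a \emph{staircase} if its spectrum lies in $\N^2$,
and any two distinct points $\alpha,\beta$ of the spectrum satisfy
$(\alpha_1-\beta_1)(\alpha_2-\beta_2)<0$. The inductive step is this.

\begin{lemma}\label{l.step}
Let $\Psi$ be a staircase with $\norm\Psi_2=1$, and let $m\ge2$ be an integer.
There is a staircase $\Phi$ with $\norm\Phi_2=1$ and
\begin{align}
\norm\Phi_4^4&\ge(1-m^{-1})\bigl(\norm\Psi_4^4+2\bigr),\label{e.four}\\
\norm{\Gamma_\Phi}&\le(1+7m^{-1/2})\norm{\Gamma_\Psi}.\label{e.hank}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.hankel}]
Start from $z_1z_2$, whose Hankel matrix has norm one, and apply the lemma
repeatedly. At the $n$th step take $m$ so large that $m\ge\norm\Psi_4^4+2$ and
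$1+7m^{-1/2}\le2^{2^{-n}}$. Each step increases $\norm\Psi_4^4$ by at least
one, and the Hankel norm never exceeds $2$.
\end{proof}

For a matrix $\Gamma$, let $\Gamma[X,Y]$ be the matrix that keeps the entries
indexed by $X\times Y$ and is zero elsewhere. We need to know how these blocks
behave under dilation. Residue classes are used in the same way in
\cite[Lemma 2.5]{MLZ}.

\begin{lemma}\label{l.dilate}
Let $a_1,a_2\in\N$ be odd, and let
$\widetilde\psi(z)=\psi(z_1^{a_1},z_2^{a_2})$. For $\alpha\in\N_0^2$, let
$\tau\alpha\in\N_0^2$ be the lattice point nearest to
$(\alpha_1/a_1,\alpha_2/a_2)$. Then for all $X,Y\subset\N_0^2$,
\[
\norm{\Gamma_{\widetilde\psi}[\tau^{-1}X,\tau^{-1}Y]}\le\norm{\Gamma_\psi[X,Y]}.
\]
\end{lemma}

\begin{proof}
Write $\alpha_i=a_i(\tau\alpha)_i+r_i(\alpha)$, with
$\abs{r_i(\alpha)}<a_i/2$. The $(\alpha,\beta)$ entry of
$\Gamma_{\widetilde\psi}$ is $\widehat\psi(\tau\alpha+\tau\beta)$ if
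$r(\alpha)=-r(\beta)$, and is zero otherwise. So the block on the left is a
submatrix of $\Gamma_\psi[X,Y]\otimes J$, where $J$ is the permutation matrix
of $r\mapsto-r$.
\end{proof}

The rest of the paper is the proof of Lemma~\ref{l.step}. We first confine
$\Psi$ to a strip of measure $1/m$, and then add $m$ dilated copies.

\subsection{The Strip}

Let $u$ be the Fejér mean of degree $L$ of the indicator of an arc of measure
$1/m$. Then $0\le u\le1$, and both $\norm u_2^2$ and $\norm u_4^4$ tend to
$1/m$ as $L\to\infty$. So for large $L$ and a suitable constant $c$, the
homogeneous analytic polynomial $q(z)=c\,u(z_1\overline{z_2})(z_1z_2)^L$
satisfies
\[
\norm q_2^2=m^{-1},\qquad
m\norm q_4^4\ge1-m^{-1},\qquad
\norm q_\infty\le1+m^{-1/2}.
\]
Fix an odd $N>4L$, and put
\[
\psi(z)=\overline{q(z)}\,\Psi(z_1^N,z_2^N).
\]
The frequencies of $\psi$ have the form $N\gamma-(L+j,L-j)$, with $\gamma$ in
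the spectrum of $\Psi$ and $\abs j\le L$. Hence $\psi$ is a staircase. For
$r=2,4$, the only frequency of $\abs q^r$ in $N\Z^2$ is zero, so
\begin{equation}\label{e.psi}
\norm\psi_r=\norm q_r\norm\Psi_r,\qquad r=2,4.
\end{equation}
For analytic $f,g$, the product $qf$ is analytic, and Lemma~\ref{l.dilate}
gives
\begin{equation}\label{e.qf}
\abs{\langle\psi,fg\rangle}
=\abs{\langle\Psi(z_1^N,z_2^N),(qf)g\rangle}
\le\norm{\Gamma_\Psi}\,\norm{qf}_2\norm g_2 .
\end{equation}

Let $\Lambda\subset[1,D]^2$ be the spectrum of $\psi$, with $D\in\N$. Divide
the lattice points of $[0,D]^2$ into four sets: the origin $O=\{0\}$, the
spectrum $\Lambda$, the interior $I=[1,D]^2\setminus\Lambda$, and the set $E$
of points with exactly one zero coordinate. Suppose that
$\alpha,\beta\in\N_0^2$ and $\alpha+\beta\in\Lambda$. If $\alpha=0$, then
$\beta\in\Lambda$. If $\alpha\in\Lambda$, then $\beta=0$, because $\psi$ is a
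staircase. Therefore $\Gamma=\Gamma_\psi$ splits as
\begin{equation}\label{e.split}
\Gamma=\Gamma[O,\Lambda]+\Gamma[\Lambda,O]+\Gamma[I,I]
+\Gamma[E,I\cup E]+\Gamma[I,E].
\end{equation}

The first two blocks have norm $\norm\psi_2=m^{-1/2}$. By \eqref{e.qf}, the
third has norm at most
\[
A=(1+m^{-1/2})\norm{\Gamma_\Psi}.
\]
Note that $A\ge\norm{\Gamma_\Psi}\ge\norm\Psi_2=1$. If $f$ depends on only one
variable, then $\norm{qf}_2=\norm q_2\norm f_2$, since $\abs q$ is a function
of $z_1\overline{z_2}$. A polynomial with spectrum in $E$ is an orthogonal sum
of two such functions. So by \eqref{e.qf} and the symmetry of $\Gamma$, each of
the last two blocks has norm at most
\[
\eta=\sqrt2\,m^{-1/2}\norm{\Gamma_\Psi}.
\]

\subsection{The Sum of Dilates}

Let $K=2D+1$, and define
\[
\Phi=\sum_{k=1}^m\psi_k,\qquad
\psi_k(z)=\psi\bigl(z_1^{K^k},z_2^{K^{m+1-k}}\bigr).
\]
The spectrum of $\psi_k$ lies in
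$[K^k,DK^k]\times[K^{m+1-k},DK^{m+1-k}]$. As $k$ increases, these boxes move
strictly to the right and strictly down. Hence $\Phi$ is a staircase, and
$\norm\Phi_2^2=m\norm\psi_2^2=1$.

\subsection*{The Proof of \eqref{e.four}}

Expand $\Phi^2=\sum_k\psi_k^2+2\sum_{k<l}\psi_k\psi_l$. Write the first
coordinate of a frequency of $\psi_k\psi_l$ in base $K$. Its nonzero digits
are exactly those in positions $k$ and $l$, also when $k=l$, because $2D<K$.
So the terms of the expansion are orthogonal. When $k<l$, the two digits
determine the frequencies of $\psi_k$ and $\psi_l$ that were added, since
$\Lambda$ has at most one point on each vertical line. Thus
$\norm{\psi_k\psi_l}_2^2=\norm\psi_2^4=m^{-2}$. With \eqref{e.psi}, we get
\[
\norm\Phi_4^4=m\norm\psi_4^4+4\binom m2m^{-2}
=m\norm q_4^4\norm\Psi_4^4+2(1-m^{-1}),
\]
and \eqref{e.four} follows.

\subsection*{The Proof of \eqref{e.hank}}

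Let $\tau_k$ be the map of Lemma~\ref{l.dilate} for $\psi_k$, and let
$O_k,\Lambda_k,I_k,E_k$ be the preimages of $O,\Lambda,I,E$ under $\tau_k$. By
that lemma, $\Gamma_{\psi_k}$ splits as in \eqref{e.split}, with these sets in
place of the original ones and with the same bounds on the five blocks.

The first coordinate of $\tau_k\alpha$ lies in $[1,D]$ exactly when
$K^k<2\alpha_1<K^{k+1}$, and this happens for at most one $k$. The same holds
for the second coordinate. We draw three conclusions.
\begin{itemize}
\item The $2m$ sets $\Lambda_k$, $I_k$ are pairwise disjoint.
\item No point belongs to more than two of the sets $Z_k=I_k\cup E_k$.
\item The sets $\Lambda_k$, $I_k$ do not meet $O_*=\bigcup_lO_l$.
\end{itemize}
For the last one, a point of $\Lambda_k\cup I_k$ has $2\alpha_1>K^k$ and
$2\alpha_2>K^{m+1-k}$. If it were in $O_l$, the first inequality would force
$l>k$, and the second would force $l<k$.

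Let $f,g$ be analytic polynomials of norm one. Write $f_X$ for the $\ell^2$
norm of $\widehat f$ on $X$, and put $\Lambda_*=\bigcup_k\Lambda_k$. Summing
the block estimates over $k$,
\[
\abs{\langle\Phi,fg\rangle}\le\sum_{k=1}^m
\Bigl(m^{-1/2}\bigl(f_{O_*}g_{\Lambda_k}+f_{\Lambda_k}g_{O_*}\bigr)
+Af_{I_k}g_{I_k}+2\eta f_{Z_k}g_{Z_k}\Bigr).
\]
Now $m^{-1/2}\sum_kg_{\Lambda_k}\le g_{\Lambda_*}$, and likewise for $f$.
Since $A\ge1$, the Cauchy--Schwarz inequality and the three conclusions above
give
\[
\abs{\langle\Phi,fg\rangle}
\le A\Bigl(f_{O_*}g_{\Lambda_*}+f_{\Lambda_*}g_{O_*}+\sum_kf_{I_k}g_{I_k}\Bigr)+4\eta
\le A+4\eta .
\]
As $1+4\sqrt2<7$, this is \eqref{e.hank}. Lemma~\ref{l.step} is proved, and
with it the Main Theorem. \qed

\begin{remark}
Staircases show where the argument of \cite{LPPW} breaks. In \S7.1 of the
arXiv version, and again in \S7.2, the main term is bounded below by means of
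$\norm{P\abs\gamma^2}_2\gtrsim\norm{\abs\gamma^2}_2$, where $P$ is the Fourier
projection onto a product of $t$ half spaces. The justification is a symmetry
of the Fourier transform of $\abs\gamma^2$. The symmetry that is available is
$\xi\mapsto-\xi$, and it suffices only when $t=1$. For a staircase $\Psi$,
every nonzero frequency of $\abs\Psi^2$ lies in one of the two mixed
quadrants. The projection of $\abs\Psi^2$ onto the positive quadrant is thus
the constant $\norm\Psi_2^2$, however large $\norm\Psi_4$ may be. This is the
inequality whose failure was found in \cite[\S10]{HTV}.
\end{remark}

\end{document}
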